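\documentclass[12pt,leqno]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{theorem}{section}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\sA}{\mathsf A}
\newcommand{\sB}{\mathsf B}
\newcommand{\eps}{\varepsilon}
\newcommand{\vi}{\varphi}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\step}[1]{\medskip\noindent{\bf Step #1.}}

\title[Constants in a characterization of the Sobolev space]{The optimal order of the constants in the Marcinkiewicz integral type characterization of the Sobolev space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\sloppy

\begin{abstract}
Haj{\l}asz and Liu characterized $W^{1,p}(\R^n)$ by a square function built from spherical means. We determine the best constants in both of their inequalities up to absolute factors, simultaneously for all $n$ and $p$. In particular, after normalization the characterization is dimension free. We also prove a dimension free weak type estimate on $W^{1,1}(\R^n)$. The same results hold for the square function of Alabern, Mateu and Verdera.
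\end{abstract}

\maketitle

\section{Introduction}

The square function
$$
\Big(\int_0^\infty |f(x+t)+f(x-t)-2f(x)|^2\,\frac{dt}{t^3}\Big)^{1/2}
$$
goes back to Marcinkiewicz \cite{Mar}. Zygmund \cite{Zyg} on the circle, and Waterman \cite{Wat} on the line, showed that its $L^p$ norm is comparable to $\|f'\|_p$ for $1<p<\infty$. Stein \cite{St61} obtained a version in $\R^n$, valid for $p>2n/(n+1)$, by averaging the squared second difference over all directions. The restriction on $p$ disappears if one averages before squaring. Let
$$
Sf(x)=\Big(\int_0^\infty |f(x)-f_{B(x,t)}|^2\frac{dt}{t^3}\Big)^{1/2},\qquad
Tf(x)=\Big(\int_0^\infty |f(x)-f_{S(x,t)}|^2\frac{dt}{t^3}\Big)^{1/2},
$$
where $f_{B(x,t)}$ and $f_{S(x,t)}$ are the means of $f$ over a ball and a sphere. The next result is due to Alabern, Mateu and Verdera \cite{AMV} for $S$, and to Haj{\l}asz and Liu \cite{HL} for $T$.

\begin{theorem}\label{old}
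Let $K$ be $S$ or $T$, and let $f\in L^p(\R^n)$, $1<p<\infty$. Then $Kf\in L^p$ exactly when $f\in W^{1,p}$, and
$$
C(n,p)^{-1}\|\nabla f\|_p\le\|Kf\|_p\le C(n,p)\|\nabla f\|_p .
$$
\end{theorem}

There are extensions to Muckenhoupt weights, to other orders of smoothness, and to Hardy--Sobolev spaces; see \cite{HL,Sa14,Sa17,Sa26,DLYY}. These works are not concerned with the size of the constants. Our aim is to find it. Denote by $\sA_K(n,p)$ and $\sB_K(n,p)$ the least constants such that
$$
\|Kf\|_p\le \sA_K(n,p)\|\nabla f\|_p,\qquad
\|\nabla f\|_p\le \sB_K(n,p)\|Kf\|_p
\qquad\mbox{for $f\in W^{1,p}(\R^n)$.}
$$
We write $X\approx Y$ if $X/Y$ lies between two positive absolute constants. As usual $p'=p/(p-1)$ and $1'=\infty$.

\begin{theorem}\label{main}
Let $K$ be $S$ or $T$. For all $n\ge1$,
\begin{align}
\sA_K(n,p)&\approx \frac1{\sqrt n}\,\max\{p',\sqrt p\}, && 1<p<\infty,\label{eA}\\
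\sB_K(n,p)&\approx \sqrt n\,\max\big\{p,\ \min\{\sqrt n,\sqrt{p'}\}\big\}, && 1\le p<\infty.\label{eB}
\end{align}
\end{theorem}

Thus for $1<p<\infty$ the norms $\sqrt n\,\|Tf\|_p$ and $\|\nabla f\|_p$ are comparable with constants depending on $p$ alone. For $p=1$ we get $\|\nabla f\|_1\le Cn\|Tf\|_1$, and the factor $n$ is optimal. The opposite inequality fails for $p=1$, but its weak form holds with no loss in the dimension.

\begin{theorem}\label{weak}
Let $K$ be $S$ or $T$. There is an absolute constant $C$ such that
$$
\lambda\,|\{Kf>\lambda\}|\le\frac{C}{\sqrt n}\,\|\nabla f\|_1
\qquad\mbox{for $n\ge 1$, $\lambda>0$ and $f\in W^{1,1}(\R^n)$.}
$$
The best constant in this inequality is $\approx n^{-1/2}$.
\end{theorem}

With constants depending on $n$ in an unspecified way, the estimates for $p=1$ belong to the classical theory of Marcinkiewicz integrals and Hardy spaces \cite{St58,BCP,FS}. The closest quantitative results that we know concern semigroups. Xu \cite{Xu} studied the order in $p$ of the constants for Littlewood--Paley $g$-functions in a fixed dimension. Lai, Li and Li \cite{LLL} recently obtained the dimension free order $\max\{p',\sqrt p\}$ for the $g$-function of a symmetric submarkovian semigroup. Mei \cite[Theorem~5.1]{Mei} proved a dimension free reverse inequality for the Poisson $g$-function when $1\le p\le2$. These results do not give Theorem~\ref{main}. They involve $(-\Delta)^{1/2}f$ instead of $\nabla f$, and the passage through the Riesz transform costs another factor $\max\{p,p'\}$. Also, the semigroups are averages of spherical means, so that their square functions are pointwise minorants of $T$, not majorants.

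Ouyang, Spector and Stockdale \cite{OSS} proved a dimension free weak type estimate for the Riesz transform by means of an obstacle problem. Ba\~nuelos, Hormozi and Volberg \cite{BHV} related this method to the work of Br\'ezis and Strauss \cite{BS}, and extended it to vector valued data and to certain nonlocal operators. The proof of Theorem~\ref{weak} starts from a decomposition of this kind. The new difficulty is to estimate $T$ of the bad part away from its support. We do this with a dimension free substitute for the Whitney decomposition (Lemma~\ref{off}).

We now describe the tools. Let $\xi$ be a standard Gaussian vector in $\R^n$ and let $\theta$ be uniformly distributed on the unit sphere. The heat and Poisson semigroups are
$$
H_sf(x)=e^{s\Delta}f(x)=\E f(x+\sqrt{2s}\,\xi),\qquad
P_tf=\int_0^\infty \mu_t(s)H_sf\,ds,
$$
where $\mu_t(s)=t^{-2}k(s/t^2)$ and $k(\sigma)=(4\pi)^{-1/2}\sigma^{-3/2}e^{-1/(4\sigma)}$. Put
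$$
G_Hf=\Big(\int_0^\infty|f-H_sf|^2\frac{ds}{s^2}\Big)^{1/2},\qquad
G_Pf=\Big(\int_0^\infty t\,|\partial_t^2P_tf|^2\,dt\Big)^{1/2}.
$$

\begin{lemma}\label{point}
If $f\in L^p(\R^n)$, $1\le p<\infty$, then almost everywhere
$$
G_Pf\le C\,G_Hf,\qquad G_Hf\le 2\sqrt{n+2}\,Sf,\qquad Sf\le Tf .
$$
\end{lemma}

A comparison of $S$ with $T$ already appears in \cite{HL}. Let $Q_t$ be $H_t$ or $P_t$. A jointly measurable family $(w_t)_{t\ge0}$ of nonnegative functions will be called a \emph{decreasing subsolution} if
$$
w_{t+h}\le\min\{w_t,\,Q_hw_t\}\qquad\mbox{for $t\ge0$, $h>0$.}
$$
An example is $w_t=\sup_{b>t}Q_bv$ with $v\ge0$. The class is closed under taking maxima and powers with exponent at least $1$. In the next lemma $0^0=1$.

\begin{lemma}\label{carl}
Let $1\le p\le2$, let $(w_t)$ be a decreasing subsolution with $w_0\in L^p$, and let $V$ be a bounded vector field with $|Q_tV|\le w_t^{p-1}$ for $t>0$. Then
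\begin{align*}
\int_0^\infty\!\!\int|\nabla H_tV|^2w_t^{2-p}\,dx\,dt&\le\|w_0\|_p^p &&\mbox{if $Q=H$,}\\
\int_0^\infty\!\!\int t\,|\nabla P_tV|^2w_t^{2-p}\,dx\,dt&\le8\|w_0\|_p^p &&\mbox{if $Q=P$.}
\end{align*}
\end{lemma}

This is a Carleson embedding in the spirit of \cite{Mei}. It will give both the factor $\sqrt p$ in \eqref{eA} and the bound $\sB_K\le Cn$ for $p\le 2$. We also use two classical theorems. The first is due to Benedek, Calder\'on and Panzone \cite{BCP}; see also \cite[Theorem~1.8]{HL}.

\begin{theorem}\label{bcp}
Let $\psi$ be an odd function of bounded variation on $\R$ with $|\psi(\tau)|\le C(1+|\tau|)^{-2}$. Then
$$
g_\psi u(x)=\Big(\int_0^\infty\Big|\int_\R\psi(\tau)u(x+t\tau)\,d\tau\Big|^2\frac{dt}t\Big)^{1/2}
$$
is of weak type $(1,1)$ and is bounded in $L^p(\R)$, $1<p<\infty$.
\end{theorem}

The second is the maximal theorem of Rota and Stein \cite{Rota,St70}.

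\begin{theorem}\label{max}
If $Q=H$ or $Q=P$, and $1<r<\infty$, then $\|\sup_{t>0}Q_t|v|\,\|_r\le r'\|v\|_r$.
\end{theorem}

All functions are real valued. Vectors and matrices carry the Euclidean norm, and $\omega_n$ is the volume of the unit ball. The letters $C,c$ stand for positive absolute constants; any other dependence is shown by a subscript.

Section~\ref{s2} contains the proofs of the two lemmas. The upper bounds in Theorem~\ref{main} are proved in Section~\ref{s3}, and the inequality of Theorem~\ref{weak} in Section~\ref{s4}. The examples in Section~\ref{s5} show that all these bounds are optimal. Section~\ref{s6} collects a few comments.

\section{Proof of Lemmas~\ref{point} and~\ref{carl}}\label{s2}

\begin{proof}[Proof of Lemma~\ref{point}]
Each inequality follows from Minkowski's integral inequality. The identity
$$
f(x)-f_{B(x,t)}=n\int_0^1\big(f(x)-f_{S(x,\tau t)}\big)\tau^{n-1}\,d\tau
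$$
gives $Sf\le\frac n{n+1}Tf$.

The uniform measure on $S^{n+1}$ projects onto the uniform measure on the unit ball of $\R^n$. Hence $H_sf(x)=\E f_{B(x,\sqrt{2s}R)}$, where $R$ is the length of a standard Gaussian vector in $\R^{n+2}$. Since
$$
\int_0^\infty|f(x)-f_{B(x,\sqrt{2s}R)}|^2\frac{ds}{s^2}=4R^2Sf(x)^2,
$$
we get $G_Hf\le2(\E R)Sf\le2\sqrt{n+2}\,Sf$.

Finally, $\partial_t^2\mu_t=\partial_s\mu_t$ and $\int_0^\infty k'=0$, so
$$
\partial_t^2P_tf=t^{-2}\int_0^\infty k'(\sigma)(H_{\sigma t^2}f-f)\,d\sigma .
$$
Thus $G_Pf\le G_Hf\int_0^\infty|k'(\sigma)|\sqrt{\sigma/2}\,d\sigma$, and the integral converges.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{carl}]
Let $\gamma_t=|Q_tV|^2\le w_t^{2p-2}$ and
$$
\Phi(t)=\int\big(\gamma_tw_t^{2-p}+w_t^p\big)\,dx\le2\|w_0\|_p^p .
$$
Fix $t,h>0$ and put $m=Q_hw_t$. We claim that
\begin{equation}\label{e21}
\gamma_tm^{2-p}\le\gamma_tw_t^{2-p}+m^p-w_{t+h}^p .
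\end{equation}
Where $m\le w_t$, this holds because $w_{t+h}\le m$. Where $m>w_t$, we have
$$
\gamma_t(m^{2-p}-w_t^{2-p})\le w_t^{2p-2}m^{2-p}-w_t^p\le m^p-w_{t+h}^p .
$$
By Jensen's inequality, $Q_h(w_{t+h}^{2-p})\le Q_h(w_t^{2-p})\le m^{2-p}$. The symmetry of $Q_h$, \eqref{e21} and $\|m\|_p\le\|w_t\|_p$ now give
$$
\int(Q_h\gamma_t-\gamma_{t+h})\,w_{t+h}^{2-p}\,dx\le\Phi(t)-\Phi(t+h).
$$
The integrand is nonnegative, and integration in $t$ yields
\begin{equation}\label{e22}
\int_0^\infty\!\!\int(Q_h\gamma_t-\gamma_{t+h})\,w_{t+h}^{2-p}\,dx\,dt\le2h\|w_0\|_p^p .
\end{equation}

For bounded $v$ we have
\begin{equation}\label{e23}
\sqrt{2s}\,\partial_jH_sv(x)=\E\big[\xi_j\,v(x+\sqrt{2s}\,\xi)\big],
\end{equation}
so Bessel's inequality gives $H_s|v|^2-|H_sv|^2\ge2s|\nabla H_sv|^2$. If $Q=H$, it follows that $H_h\gamma_t-\gamma_{t+h}\ge2h|\nabla H_{t+h}V|^2$. Insert this in \eqref{e22}, divide by $2h$ and let $h\to0$.

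Let $Q=P$ and $0<h\le t/2$. Since $e^y\ge ey$,
$$
\frac{2s\mu_h(s)}{\mu_t(s)}=\frac{2sh}t\,e^{(t^2-h^2)/(4s)}\ge\frac{3e}8\,ht\ge ht .
$$
Using Jensen's inequality twice, we obtain
$$
P_h|v|^2-|P_hv|^2\ge\int_0^\infty2s|\nabla H_sv|^2\mu_h(s)\,ds\ge ht\,|\nabla P_tv|^2 .
$$
Take $v=P_tV$ and note that $w_{t+h}\ge w_{2t}$. Then \eqref{e22} shows that
$$
\int_{2h}^\infty\!\int t\,|\nabla P_{2t}V|^2w_{2t}^{2-p}\,dx\,dt\le2\|w_0\|_p^p .
$$
It remains to let $h\to0$ and change variables.
\end{proof}

\section{Proof of the upper bounds in Theorem~\ref{main}}\label{s3}

By Lemma~\ref{point} it is enough to estimate $\sA_T$, and to bound $\|\nabla f\|_p$ by $\|G_Pf\|_p$. For a vector field $V\in C_0^\infty(\R^n,\R^n)$ let
$$
D_HV=\Big(\int_0^\infty|\dv H_sV|^2ds\Big)^{1/2},\qquad
D_PV=\Big(\int_0^\infty t\,|\dv P_tV|^2dt\Big)^{1/2}.
$$
Minkowski's inequality gives $D_PV\le D_HV\int_0^\infty k(\sigma)(2\sigma)^{-1/2}d\sigma=C\,D_HV$. In the first three steps we prove that for $1<q<\infty$,
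\begin{equation}\label{e31}
\sqrt n\,\|Tf\|_q\le C\max\{q',\sqrt q\}\|\nabla f\|_q,\qquad
\|D_PV\|_q\le C\max\{q',\sqrt q\}\|V\|_q .
\end{equation}
We may assume that $f\in C_0^\infty$. Indeed, if $f_j\to f$ in $L^q$, $1\le q<\infty$, then along a subsequence the integrands defining $Tf_j$ converge for almost all $(x,t)$. By Fatou's lemma,
\begin{equation}\label{fatou}
Tf\le\liminf_j Tf_j\quad\mbox{a.e.}
\end{equation}

\step{1} The range $1<q\le4$.

Here the method of rotations suffices, as in \cite{St58,DR,Pis}. By Theorem~\ref{bcp} and the Marcinkiewicz interpolation theorem, $\|g_\psi u\|_q\le C_\psi q'\|u\|_q$ in this range. For $v\in\R^n\setminus\{0\}$ define $g_{\psi,v}$ on $\R^n$ by replacing $u(x+t\tau)$ with $u(x+t\tau v)$. By Fubini's theorem it obeys the same bound. With $\psi_1=\chi_{[-1,1]}\sgn$ we have
$$
f(x+t\theta)+f(x-t\theta)-2f(x)=t\int_\R\psi_1(\tau)\,\theta\cdot\nabla f(x+t\tau\theta)\,d\tau .
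$$
Hence $Tf\le\frac12\E\,g_{\psi_1,\theta}(\theta\cdot\nabla f)$, and
$$
\|Tf\|_q\le Cq'\,\E\|\theta\cdot\nabla f\|_q\le Cq'(\E\theta_1^4)^{1/4}\|\nabla f\|_q\le Cq'n^{-1/2}\|\nabla f\|_q .
$$
Next, \eqref{e23} and the substitution $\sigma=\tau^2/2$ give
$$
t\dv P_tV(x)=\E\int_\R\psi_2(\tau)\,\xi\cdot V(x+t\tau\xi)\,d\tau,\qquad
\psi_2(\tau)=\tfrac12k(\tau^2/2)\sgn\tau .
$$
Theorem~\ref{bcp} applies to $\psi_2$, so $\|D_PV\|_q\le Cq'\,\E\|\xi\cdot V\|_q\le Cq'\|V\|_q$.

\step{2} $\|D_HV\|_q\le C\sqrt q\,\|V\|_q$ for $q\ge4$.

Assume that $\|V\|_q=1$. Put $V_s=H_sV$ and $r=q/(q-2)$, so that $1<r\le 2$ and $r'=q/2$. Given $0\le\nu_0\in C_0^\infty$ with $\|\nu_0\|_r\le1$, set
$$
\nu=\nu_0+|V|^{q-2},\qquad \nu_s=H_s\nu,\qquad W_s=\sup_{b>s}\nu_b .
$$
Then $\|\nu\|_r\le2$, and $|V_s|^{q-2}\le\nu_s\le W_s$ by Jensen's inequality. Apply Lemma~\ref{carl} with $p=q'$ and $w_s=W_s^{1/(2-p)}$. Here $w_s^{p-1}=W_s^{1/(q-2)}\ge|V_s|$ and $w_0^p=W_0^r$. In view of Theorem~\ref{max} we get
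\begin{equation}\label{e32}
\int_0^\infty\!\!\int|\nabla V_s|^2W_s\,dx\,ds\le\|W_0\|_r^r\le q^r\le4q .
\end{equation}
Moreover $|V_s|^2\le\nu_s^{r-1}$ and $-\frac d{ds}\int\nu_s^r=r(r-1)\int\nu_s^{r-2}|\nabla\nu_s|^2$. Therefore
\begin{equation}\label{e33}
\int_0^\infty\!\!\int|V_s|^2\frac{|\nabla\nu_s|^2}{\nu_s}\,dx\,ds\le\frac{\|\nu\|_r^r}{r(r-1)}\le2q .
\end{equation}
Two integrations by parts show that
$$
\int(\dv V_s)^2\nu_s=\sum_{i,j}\int\big(\partial_iV_s^j\,\partial_jV_s^i\,\nu_s+V_s^j\,\partial_jV_s^i\,\partial_i\nu_s\big)-\int(\dv V_s)\,V_s\cdot\nabla\nu_s .
$$
Using $ab\le(a^2+b^2)/2$ in the last two terms, we arrive at
$$
\int(\dv V_s)^2\nu_s\le3\int|\nabla V_s|^2\nu_s+2\int|V_s|^2\frac{|\nabla\nu_s|^2}{\nu_s}.
$$
Since $(\dv V_{2s})^2\le H_s(\dv V_s)^2$, estimates \eqref{e32} and \eqref{e33} imply
\begin{equation}\label{e34}
\int(D_HV)^2\nu\le2\int_0^\infty\!\!\int(\dv V_s)^2\nu_s\,dx\,ds\le Cq .
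\end{equation}
The supremum over $\nu_0$ gives $\|D_HV\|_q^2\le Cq$.

\step{3} $\sqrt n\,\|Tf\|_q\le C\sqrt q\,\|\nabla f\|_q$ for $q\ge4$.

Keep the notation of Step~2, with $V=\nabla f$. For fixed $x$ let $\vi(z)=f(x+z)+f(x-z)-2f(x)$ and
\begin{equation}\label{sigma}
\Sigma f(x)=\Big(\E\int_0^\infty\vi(t\theta)^2\frac{dt}{t^3}\Big)^{1/2}\ge2\,Tf(x).
\end{equation}
Since $\E|\xi|^2=n$, polar coordinates give
$$
4n\,\Sigma f(x)^2=\int_0^\infty H_s(\vi^2)(0)\frac{ds}{s^2}.
$$
We use the identity
\begin{equation}\label{var}
H_s|v|^2-|H_sv|^2=2\int_0^sH_{s-a}|\nabla H_av|^2\,da,
\end{equation}
which follows by differentiating $H_{s-a}|H_av|^2$ in $a$. We have $H_s\vi(0)=2(H_sf-f)(x)$ and $\nabla H_a\vi(z)=V_a(x+z)-V_a(x-z)$. Subtracting $V_s(x)$ from both terms of this difference and using \eqref{var} for $V_a$, we find
$$
H_{s-a}|\nabla H_a\vi|^2(0)\le4\big(H_{s-a}|V_a|^2-|V_s|^2\big)(x)=8\int_a^sH_{s-b}|\nabla V_b|^2(x)\,db .
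$$
Now \eqref{var} for $\vi$ yields
$$
H_s(\vi^2)(0)\le4|H_sf-f|^2(x)+16\int_0^sb\,H_{s-b}|\nabla V_b|^2(x)\,db .
$$
As $H_sf-f=\int_0^s\dv V_a\,da$, Hardy's inequality gives $G_Hf\le2D_HV$. For $s>b$ we have $|\nabla V_b|^2\le H_{b/2}|\nabla V_{b/2}|^2$ and $\nu_{s-b/2}\le W_{b/2}$, so
$$
\int\nu\,H_{s-b}|\nabla V_b|^2\,dx\le\int|\nabla V_{b/2}|^2W_{b/2}\,dx .
$$
Since $b\int_b^\infty s^{-2}ds=1$, we conclude from \eqref{e32} and \eqref{e34} that
$$
4n\int(\Sigma f)^2\nu\le16\int(D_HV)^2\nu+32\int_0^\infty\!\!\int|\nabla V_b|^2W_b\,dx\,db\le Cq .
$$
This proves \eqref{e31}, and with it the upper bound in \eqref{eA}.

\step{4} Duality.

Let $f\in W^{1,p}$, $1\le p<\infty$, and put $a_t=\partial_t^2P_tf$. Then
$$
\int_\delta^Rt\,\nabla a_t\,dt=\big[t\partial_tP_t\nabla f-P_t\nabla f\big]_{t=\delta}^{t=R}\longrightarrow\nabla f
\quad\mbox{in $L^p$}
$$
as $\delta\to0$ and $R\to\infty$, because the term at $R$ has norm at most $C_n\|f\|_p/R$. Since $a_{3t}=P_ta_{2t}$, it follows that for $V\in C_0^\infty(\R^n,\R^n)$,
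\begin{equation}\label{e35}
\Big|\int\nabla f\cdot V\Big|\le9\int_0^\infty\!\!\int t\,|a_{2t}|\,|\dv P_tV|\,dx\,dt .
\end{equation}
The right side is at most $C\|G_Pf\|_p\|D_PV\|_{p'}$. Thus \eqref{e31} with $q=p'$ gives
\begin{equation}\label{e36}
\|\nabla f\|_p\le C\max\{p,\sqrt{p'}\}\|G_Pf\|_p,\qquad1<p<\infty .
\end{equation}

\step{5} $\|\nabla f\|_p\le C\sqrt n\,\|G_Pf\|_p$ for $1\le p\le2$.

We estimate \eqref{e35} with a truncated square function as a weight, as in the proofs of $H^1$--BMO duality in \cite{FS,Mei}. Assume that $\|G_Pf\|_p\le1$ and $\|V\|_{p'}\le1$. Let
$$
u_t=\Big(\int_0^\infty b\,a_{t+b}^2\,db\Big)^{1/2}=\Big(\int_t^\infty(b-t)\,a_b^2\,db\Big)^{1/2}.
$$
Then $u_0=G_Pf$. The first expression and Minkowski's inequality show that $u_{t+h}\le P_hu_t$, and the second shows that $u_t$ decreases. Put
$$
w_t=u_t\ \mbox{ if $p=1$},\qquad
w_t=\max\Big\{u_t,\ \big(\sup_{b>t}P_b|V|\big)^{p'-1}\Big\}\ \mbox{ if $1<p\le2$}.
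$$
This is a decreasing subsolution, and $|P_tV|\le w_t^{p-1}$. By Theorem~\ref{max} and the bound $p^{p'}\le4$, we have $\|w_0\|_p^p\le5$. As $|\dv P_tV|^2\le n|\nabla P_tV|^2$, Lemma~\ref{carl} gives
\begin{equation}\label{e37}
\int_0^\infty\!\!\int t\,|\dv P_tV|^2w_t^{2-p}\,dx\,dt\le40n .
\end{equation}
Fix $x$ with $u_0(x)<\infty$. Then $u_t\to0$ as $t\to\infty$, and $-\partial_tu_t^2=\int_t^\infty a_b^2\,db$. If $u_t=0$, then $a_b=0$ for $b>t$, and such $t$ are omitted from the integrals below. Since $u_t^{p-2}\ge w_t^{p-2}$ and the latter increases with $t$,
$$
u_0^p=\frac p2\int_0^\infty u_t^{p-2}\int_t^\infty a_b^2\,db\,dt
\ge\frac p2\int_0^\infty a_b^2\,\frac b2\,w_{b/2}^{p-2}\,db
=p\int_0^\infty t\,a_{2t}^2\,w_t^{p-2}\,dt .
$$
Integrate in $x$ and combine with \eqref{e37}. By the Cauchy--Schwarz inequality, the right side of \eqref{e35} is at most $9\sqrt{40n}$. This proves the claim.

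Together with \eqref{e36} and $G_Pf\le C\sqrt n\,Sf\le C\sqrt n\,Tf$, it gives the upper bound in \eqref{eB}.

\section{Proof of the inequality in Theorem~\ref{weak}}\label{s4}

The first lemma is a variant, for gradients, of the decompositions in \cite{BS,OSS,BHV}. We include its short proof.

\begin{lemma}\label{dec}
For $f\in C_0^\infty(\R^n)$ there are a Borel set $\Omega$ and functions $g\in W^{1,2}$, $b\in W^{1,1}$ such that $f=g+b$, $b=0$ a.e.\ outside $\Omega$, and
$$
|\Omega|\le\|\nabla f\|_1,\qquad\|\nabla g\|_2^2\le\|\nabla f\|_1,\qquad\|\nabla b\|_1\le2\|\nabla f\|_1 .
$$
\end{lemma}

\begin{proof}
Let $F=\nabla f$. On the space $X$ of vector fields in $W^{1,2}\cap L^1$ consider
$$
J(U)=\frac12\|\nabla U\|_2^2+\|U\|_1-\int F\cdot U .
$$
We have $|\int F\cdot U|=|\int f\dv U|\le\|f\|_2\|\nabla U\|_2$. Hence a minimizing sequence is bounded in $L^1$ and, by Nash's inequality, in $W^{1,2}$. Weak lower semicontinuity provides a minimizer $U$. Comparing $U$ with $U\pm\eps\phi$, we find a field $\mu$ with $|\mu|\le1$ such that
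\begin{equation}\label{e41}
\int F\cdot\phi-\int\nabla U:\nabla\phi=\int\mu\cdot\phi\qquad\mbox{for $\phi\in X$.}
\end{equation}
Thus $\mu=F+\Delta U$ and $U\in W^{2,2}_{\rm loc}$. Comparing $U$ with $(1\pm\eps)U$ gives $\int\mu\cdot U=\|U\|_1$, so $\mu=U/|U|$ a.e.\ in $\Omega=\{U\ne0\}$.

For $\phi=U(|U|^2+\eps^2)^{-1/2}$ we have $\nabla U:\nabla\phi\ge0$. Using this $\phi$ in \eqref{e41} and letting $\eps\to0$, we obtain $|\Omega|\le\int_\Omega|F|$. Outside $\Omega$ the first and second derivatives of $U$ vanish a.e., so $\mu=F$ there. It follows that $\|\mu\|_2^2\le\|\mu\|_1\le\|F\|_1$, and hence $U\in W^{2,2}$.

Put $b=-\dv U$ and $g=f-b$. Then $\Delta g=\dv\mu$, so $\|\nabla g\|_2\le\|\mu\|_2$. Both $b$ and $\nabla b$ vanish a.e.\ outside $\Omega$. Therefore $b\in W^{1,1}$ and
$$
\|\nabla b\|_1\le\|F\|_1+|\Omega|^{1/2}\|\nabla g\|_2\le2\|F\|_1 .\qedhere
$$
\end{proof}

The main work is in the next lemma.

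\begin{lemma}\label{off}
Every Borel set $\Omega\subset\R^n$ of finite measure is contained in a Borel set $\Omega^*$ with $|\Omega^*|\le C|\Omega|$ such that
$$
\sqrt n\int_{\R^n\setminus\Omega^*}Tb\,dx\le C\|\nabla b\|_1
$$
for all $b\in W^{1,1}(\R^n)$ that vanish a.e.\ outside $\Omega$.
\end{lemma}

\begin{proof}
We may assume that $|\Omega|>0$. Write $\mathcal A_tv(x)=v_{S(x,t\sqrt n)}$, so that
$$
n\,(Tv)^2=\int_0^\infty|v-\mathcal A_tv|^2\,\frac{dt}{t^3}.
$$

\step{1} A substitute for the distance to the complement of $\Omega^*$.

For $j\in\mathbb Z$ let
$$
M_j=4^{-j}\int_{4^j}^{2\cdot4^j}H_s\,ds,\qquad m_j=M_j\chi_\Omega .
$$
The functions $m_j$ are smooth and $0<m_j<1$. With $\Lambda(m)=m\sqrt{\log(1/m)}\le1$ we have
\begin{equation}\label{e42}
|\Delta m_j|\le4^{-j},\qquad|\nabla m_j|\le2^{-j}\Lambda(m_j).
\end{equation}
The first bound follows from $\Delta H_s=\partial_sH_s$. The second is a form of a well known gradient estimate \cite{Ham,BL}. To prove it, let $Y=\chi_\Omega(x+\sqrt{2s}\,\xi)$ and $m=\E Y$. For a unit vector $v$ and $\tau>0$, Jensen's inequality gives
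$$
\exp\big(\tau\,\E[Y\xi\cdot v]/m\big)\le\E[Ye^{\tau\xi\cdot v}]/m\le e^{\tau^2/2}/m .
$$
Optimizing in $\tau$ and using \eqref{e23}, we get $|\nabla H_s\chi_\Omega|\le s^{-1/2}\Lambda(H_s\chi_\Omega)$. Since $\Lambda$ is concave, averaging in $s$ proves \eqref{e42}.

By \eqref{e42}, the function $\ell_j=\sqrt{\log(1/m_j)}$ is $2^{-j-1}$-Lipschitz. Define
$$
\zeta_j=\min\{1,(2-\ell_j/64)_+\},\qquad\rho=\sup_j2^j\zeta_j,\qquad\delta=e^{-128^2}.
$$
Note that $\zeta_j=0$ where $m_j\le\delta$, and $\zeta_j=1$ where $m_j\ge1/2$. Since $m_j\to0$ uniformly as $j\to\infty$, the function $\rho$ is bounded. It is $\frac1{128}$-Lipschitz, and
\begin{align}
\rho(y)<2^{j+1}\quad&\Longrightarrow\quad m_{j+1}(y)<1/2,\label{e43}\\
\rho(y)>2^{j-1}\quad&\Longrightarrow\quad m_i(y)>\delta\ \mbox{ for some $i\ge j$.}\label{e44}
\end{align}
Let $\Omega^*=\Omega\cup\{\sup_jm_j>\delta/2\}$ and $E=\R^n\setminus\Omega^*$. By Theorem~\ref{max} with $r=2$, we have $|\Omega^*|\le(1+16\delta^{-2})|\Omega|$.

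\step{2} Small spheres hardly meet $E$.

We claim that
\begin{equation}\label{e45}
\mathcal A_t\chi_E(y)\le C\min\{1,4^{-j}t^2\}\qquad\mbox{if $\rho(y)>2^{j-1}$.}
\end{equation}
Take $i$ as in \eqref{e44} and let $\vi=(m_i-m_i(y))^2$. Then $\vi(y)=0$ and $\vi\ge\delta^2/4$ on $E$, while $\Delta\vi\le4\cdot4^{-j}$ by \eqref{e42}. The divergence theorem gives
\begin{equation}\label{mean}
\vi_{S(y,r)}-\vi(y)=\frac1n\int_0^r\tau\,(\Delta\vi)_{B(y,\tau)}\,d\tau .
\end{equation}
With $r=t\sqrt n$ we get $\mathcal A_t\vi(y)\le2\cdot4^{-j}t^2$, and \eqref{e45} follows.

\step{3} Hardy's inequality and a decomposition of $b$.

If $v\in W^{1,1}$ vanishes a.e.\ outside $\Omega\cap\{\rho<2^{j+1}\}$, then
\begin{equation}\label{e46}
\|v\|_1\le8\cdot2^j\|\nabla v\|_1 .
\end{equation}
Indeed, we may assume that $v\ge0$. We have
$$
\|v-H_sv\|_1\le\sqrt{2s}\,\E\|\xi\cdot\nabla v\|_1\le\sqrt{2s}\,\|\nabla v\|_1,
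$$
so the symmetry of $M_{j+1}$ and \eqref{e43} give
$$
\int v=\int_\Omega(v-M_{j+1}v)+\int v\,m_{j+1}\le4\cdot2^j\|\nabla v\|_1+\frac12\int v .
$$

Let $\eta_j$ be the continuous function that equals $1$ at $2^j$, vanishes outside $(2^{j-1},2^{j+1})$, and is affine on the two intervals in between. For almost all $\tau>0$ we have $\sum_j\eta_j(\tau)=1$ and $\sum_j|\eta_j'(\tau)|\le4/\tau$. For $\eps>0$ put $b_j^\eps=\eta_j(\rho+\eps)\,b$. Then
\begin{equation}\label{e47}
\sum_j\|\nabla b_j^\eps\|_1\le\|\nabla b\|_1+\frac1{32}\int\frac{|b|}{\rho+\eps}.
\end{equation}
Estimate \eqref{e46} applies to $b_j^\eps$, so
$$
\int\frac{|b|}{\rho+\eps}\le\sum_j2^{1-j}\|b_j^\eps\|_1\le16\sum_j\|\nabla b_j^\eps\|_1\le16\|\nabla b\|_1+\frac12\int\frac{|b|}{\rho+\eps}.
$$
The last integral is finite. Absorbing it and letting $\eps\to0$, we obtain $\int|b|/\rho\le32\|\nabla b\|_1$. In particular $b=0$ a.e.\ on $\{\rho=0\}$. Hence the functions $b_j=\eta_j(\rho)\,b$ satisfy $\sum_jb_j=b$ and $\sum_j|b_j|=|b|$. By \eqref{e46} and the computation in \eqref{e47},
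\begin{equation}\label{e48}
\|b_j\|_1\le8\cdot2^j\|\nabla b_j\|_1,\qquad\sum_j\|\nabla b_j\|_1\le2\|\nabla b\|_1 .
\end{equation}

\step{4} Summation over scales.

For $j,l\in\mathbb Z$ put
$$
\alpha_{jl}(x)=\int_{2^l}^{2^{l+1}}\mathcal A_t|b_j|(x)\,\frac{dt}t,\qquad
\beta_{jl}(x)=\sqrt n\;\E\int_0^{2^{l+1}}|\theta\cdot\nabla b_j(x+\tau\sqrt n\,\theta)|\,d\tau .
$$
For almost every $x\in E$ we have $b_j(x)=0$. By absolute continuity on lines, $|\mathcal A_tb_j(x)|\le\beta_{jl}(x)$ for almost every $t\le2^{l+1}$. Therefore
$$
\sqrt n\,Tb_j\le\sum_l2^{-l}(\alpha_{jl}\beta_{jl})^{1/2}\qquad\mbox{a.e.\ in $E$.}
$$
The symmetry of $\mathcal A_t$, \eqref{e45} and \eqref{e48} give the first of the following bounds, and $\sqrt n\,\E|\theta_1|\le1$ gives the second:
$$
\int_E\alpha_{jl}\le C\min\{1,4^{l-j}\}\,2^j\|\nabla b_j\|_1,\qquad
\int\beta_{jl}\le2^{l+1}\|\nabla b_j\|_1 .
$$
By the Cauchy--Schwarz inequality,
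$$
\sqrt n\int_ETb_j\le C\sum_l2^{-|l-j|/2}\|\nabla b_j\|_1\le C\|\nabla b_j\|_1 .
$$
Since $Tb\le\sum_jTb_j$ a.e., the lemma follows from \eqref{e48}.
\end{proof}

We can now prove the inequality in Theorem~\ref{weak}. By Lemma~\ref{point}, \eqref{fatou} and homogeneity, we may take $K=T$, $f\in C_0^\infty$ and $\lambda=2/\sqrt n$. Write $f=g+b$ as in Lemma~\ref{dec}. Chebyshev's inequality, \eqref{e31} with $q=2$, and Lemma~\ref{off} give
$$
|\{\sqrt n\,Tf>2\}|\le n\|Tg\|_2^2+|\Omega^*|+\sqrt n\int_{\R^n\setminus\Omega^*}Tb\le C\|\nabla f\|_1 .
$$
The proof is complete.

\section{Proof of the lower bounds in Theorems~\ref{main} and~\ref{weak}}\label{s5}

Since $Sf\le Tf$, we have $\sA_S\le\sA_T$ and $\sB_T\le\sB_S$. So it suffices to bound from below $\sA_S$, the weak type constant of $S$, and $\sB_T$.

\step{1} The constant $\sA_S$ and the weak type constant.

Let $h$ be a compactly supported Lipschitz function on $\R$. If $n\ge2$, fix $\Phi\in C_0^\infty(\R^{n-1})$ with $0\le\Phi\le1$ and $|\{\Phi=1\}|\ge\frac12\|\Phi\|_1>0$, and put $f_R(x_1,y)=h(x_1)\Phi(y/R)$. Since $H_sf_R(x_1,Ry)=H_sh(x_1)\,H_{s/R^2}\Phi(y)$, Fatou's lemma gives
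$$
\liminf_{R\to\infty}G_Hf_R(x_1,Ry)\ge G_Hh(x_1)\Phi(y).
$$
Also $R^{-(n-1)/p}\|\nabla f_R\|_p\to\|h'\|_p\|\Phi\|_p$. By Lemma~\ref{point} and Fatou's lemma,
$$
\|G_Hh\|_p\le C\sqrt n\,\sA_S(n,p)\|h'\|_p .
$$
In the same way, $\lambda|\{G_Hh>\lambda\}|$ is at most $C\sqrt n\,\|h'\|_1$ times the weak type constant of $S$. For $n=1$ both facts follow directly from Lemma~\ref{point}.

Take $h(x)=(1-|x|)_+$. For $s\le1$,
$$
h(x)-H_sh(x)\ge h(0)-H_sh(0)-2|x|\ge c\sqrt s-2|x| .
$$
Hence $G_Hh(x)^2\ge c\log(1/|x|)$ for $|x|\le c$, and $\|G_Hh\|_p\ge c\sqrt p$. This shows that $\sA_S\ge c\sqrt{p/n}$, and that the weak type constant is at least $c/\sqrt n$.

For $1<p\le2$ take $h(x)=(1-\eps^{-1}{\rm dist}(x,[-1,0]))_+$, so that $\|h'\|_p^p=2\eps^{1-p}$. If $\eps<x<1$, then $h(x)=0$ and $H_sh(x)\ge c$ for $x^2\le s\le2x^2$. Thus $G_Hh(x)\ge c/x$, and
$$
\|G_Hh\|_p^p\ge c^p\,\frac{\eps^{1-p}-1}{p-1}.
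$$
Letting $\eps\to0$, we get $\sqrt n\,\sA_S\ge c(p-1)^{-1/p}\ge cp'$. This completes the proofs of \eqref{eA} and of Theorem~\ref{weak}.

\step{2} Adding variables.

We claim that for $1\le d\le n$, $1\le p<\infty$ and $h\in C_0^\infty(\R^d)$,
\begin{equation}\label{e51}
\sqrt{n/d}\;\|\nabla h\|_p\le\sB_T(n,p)\|Th\|_p .
\end{equation}
For $p>1$ this extends to $h\in W^{1,p}(\R^d)$ by density and \eqref{e31}.

Let $d<n$. Write $x=(x',x'')\in\R^d\times\R^{n-d}$ and fix $0\ne\Phi\in C_0^\infty(\R^{n-d})$. Put $f(x)=h(x')\Phi(x'')$ and $f_R(x)=f(x',x''/R)$ for $R\ge1$. With $\theta_R=(\theta',\theta''/R)$ we have
$$
Tf_R(x',Rx'')=\Big(\int_0^\infty|f(x)-\E f(x+t\theta_R)|^2\frac{dt}{t^3}\Big)^{1/2}.
$$
Split the integral at a positive integer $L$, and let $f^*(x)=\sup_{|y-x|\le1}|f(y)|$. The part with $t>L$ contributes at most
$$
\frac{|f(x)|}L+\sum_{l\ge L}l^{-3/2}\,\E f^*(x+l\theta_R),
$$
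whose $L^p$ norm is at most $C_fL^{-1/2}$. The part with $t\le L$ is bounded and compactly supported, uniformly in $R$, because $f(x)-\E f(x+t\theta_R)=O(t^2)$. As $R\to\infty$ it converges pointwise to
$$
|\Phi(x'')|\Big(\int_0^L|h(x')-\E h(x'+t\theta')|^2\frac{dt}{t^3}\Big)^{1/2}\le|\Phi(x'')|\;\E|\theta'|\;Th(x').
$$
Here we used Minkowski's inequality and the rotation invariance of $\theta'$. Since $\E|\theta'|\le\sqrt{d/n}$, letting $R\to\infty$ and then $L\to\infty$ gives
$$
\limsup_{R\to\infty}R^{-(n-d)/p}\|Tf_R\|_p\le\sqrt{d/n}\;\|Th\|_p\|\Phi\|_p .
$$
On the other hand $R^{-(n-d)/p}\|\nabla f_R\|_p\to\|\nabla h\|_p\|\Phi\|_p$, and \eqref{e51} follows.

\step{3} The constant $\sB_T$ for $p\ge2$.

Let $h_0(x)=x\log|x|$ on $\R$. For $\lambda\ne0$, the function $h_0(\lambda x)-\lambda h_0(x)$ is linear, so $Th_0$ is constant away from the origin. This constant is finite, since $h_0(1+t)+h_0(1-t)$ is $O(t^2)$ as $t\to0$ and $O(\log t)$ as $t\to\infty$.

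Fix an even mollifier $\vi\ge 0$ with compact support and put $h=h_0-h_0*\vi$. Then $Th\le Th_0+(Th_0)*\vi\le C$ a.e. At infinity $h=O(|x|^{-1})$ and $h'=O(|x|^{-2})$, while $h'=\log|x|+O(1)$ near $0$. Thus $h\in W^{1,p}$ for $2\le p<\infty$, and $\|h'\|_p\ge cp$. Since $Th\in L^2\cap L^\infty$, we have $\|Th\|_p\le C$ for all $p\ge2$. Now \eqref{e51} with $d=1$ gives $\sB_T(n,p)\ge cp\sqrt n$.

\step{4} The constant $\sB_T$ for $1\le p\le2$.

Let $d$ be the integer part of $\min\{n,p'\}$. We will find $0\ne h\in C_0^\infty(\R^d)$ with
\begin{equation}\label{e52}
\|\nabla h\|_p\ge cd\,\|Th\|_p .
\end{equation}
By \eqref{e51} this gives $\sB_T(n,p)\ge c\sqrt{nd}$, which is the remaining bound in \eqref{eB}.

Fix a nonzero $\eta\in C_0^\infty(1/2,1)$ with $0\le\eta\le1$. On $\R^d$ let $\phi(x)=|x|^{2-d}\eta(|x|)$, and put $\sigma=d\omega_d$. Then $0\le\phi\le2^d$, $c\sigma\le\|\phi\|_1\le\sigma$, and
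$$
\Delta\phi=|x|^{2-d}\Big(\eta''(|x|)+\frac{3-d}{|x|}\,\eta'(|x|)\Big).
$$
Since $d(p-1)\le p$, the integral of $|x|^{(2-d)p}$ over the unit ball is at most $\sigma$. Also $\|\nabla\phi\|_1\ge|\int x\cdot\nabla\phi|=d\|\phi\|_1$. Using H\"older's inequality on the unit ball for the last bound below, we get
$$
\|\phi\|_p\le\sigma^{1/p},\qquad\|\Delta\phi\|_p\le Cd\,\sigma^{1/p},\qquad\|\nabla\phi\|_p\ge cd\,\sigma^{1/p}.
$$

For large $R$ let $z_1,\dots,z_N$ be a maximal $2$-separated subset of $B(0,R)$. Then $(R/2)^d\le N\le(R+1)^d$. For signs $\eps_i=\pm1$ put
$$
h=\sum_{i=1}^N\eps_i\,\phi(\cdot-z_i),\qquad\kappa=(N\sigma)^{1/p}.
$$
The supports are disjoint, so $\|h\|_p\le\kappa$, $\|\Delta h\|_p\le Cd\kappa$ and $\|\nabla h\|_p\ge cd\kappa$. We use \eqref{mean} in $\R^d$ and Minkowski's inequality for $t\le8$, and the triangle inequality for $t>8$. This gives
$$
Th(x)\le\frac1d\int_0^8|\Delta h|_{B(x,\tau)}\,d\tau+|h(x)|+Yh(x),\qquad
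Yh(x)=\Big(\int_8^\infty|h_{S(x,t)}|^2\frac{dt}{t^3}\Big)^{1/2}.
$$
The first two terms have $L^p$ norm at most $C\kappa$. It remains to estimate $Yh$.

The part of a sphere that lies in the unit ball belongs to the boundary of a convex subset of that ball, so its area is at most $\sigma$. Hence $0\le\phi_{S(x,t)}\le2^dt^{1-d}$. Since also $\int\phi_{S(x,t)}\,dx\le\sigma$,
$$
\|Y\phi\|_2^2\le2^d\sigma\int_8^\infty t^{-d-2}\,dt\le4^{-d}\sigma .
$$
The mean of $\|Yh\|_2^2$ over all choices of signs is $N\|Y\phi\|_2^2$. Choose the signs so that $\|Yh\|_2^2\le4^{-d}N\sigma$. As $|B(0,2R)|\le4^dN\sigma$, H\"older's inequality gives
$$
\|Yh\|_{L^p(B(0,2R))}\le(4^dN\sigma)^{1/p-1/2}(4^{-d}N\sigma)^{1/2}\le\kappa .
$$
Finally, $\phi_{S(x,t)}=0$ unless $|t-|x||\le1$, so $Y\phi(x)\le C_d|x|^{-d-1/2}$ for $|x|\ge2$. Consequently $Yh(x)\le C_dN|x|^{-d-1/2}$ for $|x|\ge2R$, and the $L^p$ norm of $Yh$ outside $B(0,2R)$ is at most $C_dR^{-1/2}\kappa$. For large $R$ we obtain $\|Th\|_p\le C\kappa$. This proves \eqref{e52} and finishes the proof of Theorem~\ref{main}.

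\section{Final remarks and comments}\label{s6}

\subsection{Stein's square function}
Up to normalization, $\Sigma f$ in \eqref{sigma} is the square function of \cite{St61}. Step~3 of Section~\ref{s3} shows that $\|\Sigma f\|_p\le C\sqrt{p/n}\,\|\nabla f\|_p$ for $p\ge4$. For $2\le p\le4$ the same bound follows as in Step~1, because $\|\Sigma f\|_p^2\le\E\|g_{\psi_1,\theta}(\theta\cdot\nabla f)\|_p^2$. Since $\Sigma f\ge2Tf$, the order $\sqrt{p/n}$ is optimal for all $n\ge1$ and $p\ge2$.

\subsection{Functions of bounded variation}
By mollification and \eqref{fatou}, Theorem~\ref{weak} remains true for $f\in BV(\R^n)$, with the total variation of $Df$ in place of $\|\nabla f\|_1$. In particular it applies to sets of finite measure and finite perimeter.

\subsection{Numerical values}
Our results give the best constants only up to absolute factors. We have not tried to make these factors small, and the one produced by Lemma~\ref{off} is very large. We do not know the exact constants for $p\ne2$.

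\end{document}
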